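\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pithin}{\Pi^{\mathrm{thin}}}
\newcommand{\fund}{\pi_1^{\mathrm{thin}}}
\newcommand{\trans}{\mathrm{Trans}_G}
\newcommand{\transu}{\underline{\mathsf{Trans}}_G}
\newcommand{\gtors}{G\text{-}\mathsf{tors}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calX}{\mathcal{X}}
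\newcommand{\eps}{\varepsilon}

\title{Parallel Transport and Thin Homotopy over Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier, Lerman and Wolbert proved that, for a Lie group $G$, parallel
transport is an equivalence between the stack of principal $G$-bundles
with connections and the stack of transport functors. We extend this to
all diffeological groups that satisfy a weak separation axiom. We then
identify bundles with connections over an arbitrary stack with the smooth
representations of a thin fundamental groupoid of that stack. For
manifolds and orbifolds we prove that this groupoid is optimal: paths
with the same parallel transport for all connections are smoothly thinly
homotopic. The main ingredient is that a $C^\infty$ tree-like loop has a
$C^\infty$ contraction inside its own image. Examples show that the
equivalence fails for general diffeological groups and that optimality
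fails for general differentiable stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holonomy of a connection around a loop in a manifold $M$ does not
change under a smooth homotopy of rank at most one. Such homotopies are
called thin, and loops at a point $x$ modulo thin homotopy form a
diffeological group $\fund(M,x)$. Suppose $M$ is connected and $G$ is a
Lie group. By the work of Barrett \cite{B} and of Caetano and Picken
\cite{CP}, every smooth homomorphism $\fund(M,x)\to G$ is the holonomy of
a principal $G$-bundle with connection, unique up to isomorphism.
Schreiber and Waldorf \cite{SW} upgraded this to an equivalence of
categories. Collier, Lerman and Wolbert \cite[Theorem 5.4]{CLW} upgraded
it to an equivalence of stacks
\begin{equation}\label{eq:CLW}
\hol:B^\nabla G\longrightarrow\transu
\end{equation}
from bundles with connections to transport functors. It follows that the
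categories of morphisms $[\calX,B^\nabla G]$ and $[\calX,\transu]$ are
equivalent for every stack $\calX$.

In this paper we strengthen their theorem in three ways.

The first concerns the structure group. For a diffeological group $G$
connections are defined by path lifting \cite[8.32]{IZ}. In general they
have no curvature form, so the usual proof that holonomy is invariant
under thin homotopy is not available. Mann \cite{Ma} recently proved a
reconstruction theorem for all diffeological groups, with thin homotopy
replaced by the finer relation of retracing. He leaves open whether some
notion of thin homotopy preserves the holonomy of every diffeological
connection. Call $G$ \emph{separated} if no plot $\R\to G$ jumps from one
constant value to another. All Hausdorff Lie groups of finite or infinite
dimension are separated, and so are diffeomorphism groups of manifolds
and irrational tori. We prove:
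\begin{quote}
\emph{For every separated diffeological group $G$, holonomy is invariant
under thin homotopy and \eqref{eq:CLW} is an equivalence of stacks}
(Theorems \ref{thm:invariance} and \ref{thm:main}).
\end{quote}
Without separation, invariance can fail already over $\R^2$
(Example~\ref{ex:group}). Together with Theorem~\ref{thm:stack} this
answers Mann's question, positively for separated groups and negatively
in general.

The second concerns the base. The category $[\calX,\transu]$ is not
described in \cite{CLW} in terms of paths in $\calX$. We construct a thin
fundamental groupoid $\pithin(\calX)$ out of such paths and prove:
\begin{quote}
\emph{For every stack $\calX$ and every separated $G$, principal
$G$-bundles with connections over $\calX$ are equivalent to smooth
functors $\pithin(\calX)\to\gtors$} (Theorem~\ref{thm:stack}).
\end{quote}
Our definition of thinness is adapted from Waldorf's definition for
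diffeological spaces \cite{W}. For Lie groupoids, Chatterjee and Chaudhuri
\cite{CC} introduced a related groupoid of Haefliger paths and parallel
transport functors on it.

The third is a converse: paths can be recovered from parallel transport,
just as connections can.
\begin{quote}
\emph{Two paths with the same endpoints in a manifold or an orbifold are
thinly homotopic if and only if they have the same parallel transport for
all connections with separated structure groups}
(Corollary~\ref{cor:manifold} and Theorem~\ref{thm:orbifold}).
\end{quote}
So no proper quotient of $\pithin(\calX)$ can take its place. On a manifold
the group $SU(2)$ suffices, and on an orbifold with isotropy of bounded
order Lie groups suffice. The statement is false for general
differentiable stacks, even \'etale ones (Example~\ref{ex:stack}).

These results rest on Theorem~\ref{thm:contract}, which contracts a
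$C^\infty$ tree-like loop by a $C^\infty$ homotopy inside its image. The
closest earlier work is that of Hambly and Lyons and of Tlas, and we use
both. Hambly and Lyons \cite{HL} proved that a rectifiable loop is
tree-like exactly when its iterated integrals vanish. Tlas \cite{T}
proved that a $C^1$ loop with trivial holonomy has a thin contraction of
class $C^1$. Piecewise immersed loops are treated in \cite{ABP}. Tlas's
theorem is sometimes applied to the smooth thin fundamental group (see
\cite[Section 3.2]{Me}). That group is defined by $C^\infty$ homotopies,
however, and we know of no earlier construction of these. Cutting a loop
into arcs that cancel in non-crossing pairs is an idea from \cite{T}. The
new point is that the lengths of the arcs can be made to decay faster
than any power. This is what controls all derivatives of the contraction.

Part 1 deals with manifolds and Part 2 with stacks. In the appendix we
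check that for regular Lie groups, in particular for finite-dimensional
ones, our connections are the usual connection 1-forms. Thus
Theorem~\ref{thm:main} contains the main theorem of \cite{CLW}.

\part{Holonomy over manifolds}

\section{Smooth contraction of tree-like loops}\label{sec:tree}

In this section we prove the contraction theorem. We begin by fixing
terminology and recalling the theorem of Hambly and Lyons.

\begin{notation}
Smooth means $C^\infty$. Manifolds are Hausdorff and second countable.
Manifolds and Lie groups are finite-dimensional unless we say otherwise.
A {\sf curve} is a smooth map defined on $[0,1]$, and a {\sf path} is a
curve that is constant near $0$ and near $1$. A {\sf loop} is a closed
path. Fix a smooth non-decreasing function $\beta:\R\to[0,1]$ that equals
$0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. For $a<b$ and $n\ge1$ put
\[
\beta_{[a,b]}(t):=\beta\Big(\frac{t-a}{b-a}\Big),\qquad
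\chi_n:=\beta_{[1-\frac1n,\,1-\frac1{n+1}]}.
\]
Note that $\|\chi_n\|_{C^k}=O(n^{2k})$.
\end{notation}

\begin{definition}[Thin homotopy]
Two paths in a manifold $M$ are {\sf thinly homotopic} if they are joined,
relative to their endpoints, by a smooth homotopy whose differential has
rank at most one everywhere. The classes of paths are the arrows of a
groupoid $\pithin(M)$. A plot of its automorphism group $\fund(M,x)$ is a
map that lifts locally to a smooth family of loops.
\end{definition}

In \cite{CP,CLW} a thin homotopy must also be stationary near the
boundary of the square. This gives the same relation: compose both
variables with $\beta$, and join $\gamma$ to $\gamma\circ\beta$ by
$\gamma\big((1-\beta(s))t+\beta(s)\beta(t)\big)$.

\begin{definition}[Tree-like and retraceable loops]
A loop $\gamma$ in $\R^N$ is {\sf tree-like} if it has a {\sf height
function}. This is a continuous function $h:[0,1]\to[0,\infty)$ with
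$h(0)=h(1)=0$ and
\begin{equation}\label{eq:height}
|\gamma(t)-\gamma(s)|\le h(s)+h(t)-2\min_{[s,t]}h\qquad(s\le t).
\end{equation}
A loop $\lambda$ is {\sf retraceable} if finitely many of the following
moves make it constant. Suppose $\lambda|_{[a,b]}=c\circ u$, where $c$ is a
curve and the smooth function $u:[a,b]\to[0,1]$ vanishes near $a$ and $b$,
rises monotonically to $1$ and then falls monotonically. The move replaces
$\lambda|_{[a,b]}$ by the constant $c(0)$.
\end{definition}

\begin{theorem}[Hambly and Lyons \cite{HL}]\label{thm:HL}
A loop $\gamma$ in $\R^N$ is tree-like if and only if the iterated
integrals $\int_{t_1<\dots<t_j}d\gamma(t_1)\otimes\dots\otimes d\gamma(t_j)$
vanish for all $j\ge1$.
\end{theorem}

\begin{remark}\label{rem:signature}
For a finite-dimensional vector space $V$ let $N_n(V)$ be the Lie group
of elements with constant term $1$ in the truncated tensor algebra
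$\bigoplus_{j\le n}V^{\otimes j}$. Its Lie algebra contains $V$, so the
tautological $V$-valued 1-form on $V$ defines a connection on
$V\times N_n(V)$. Up to signs and the order of the factors, the components
of its holonomy are the iterated integrals of order at most $n$. The
holonomy of a connection 1-form is invariant under thin homotopy \cite{CP}.
Hence every thinly null-homotopic loop in $\R^N$ is tree-like.
\end{remark}

We prove a strong form of the converse.

\begin{theorem}\label{thm:contract}
Let $\gamma$ be a tree-like loop in $\R^N$. There are a loop $\tilde\gamma$
and three smooth families $F_s,H_s,R_s$, $s\in\R$, of loops in $\R^N$ based
at $\gamma(0)$, all equal to $\tilde\gamma$ for $s\ge1$, such that:
\begin{enumerate}
\item for $s<1$ the loop $F_s$ is the composite of $\gamma$ with a smooth
non-decreasing surjection $[0,1]\to[0,1]$;
\item $H_0$ is constant, and every $H_s$ lies in the image of $\gamma$;
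\item for $s<1$ the loop $R_s$ is retraceable.
\end{enumerate}
In particular, $\gamma$ is thinly null-homotopic by a smooth homotopy that
stays in the image of $\gamma$.
\end{theorem}

The proof requires four lemmas. We may assume that $\gamma$ is not constant.

\begin{notation}
Write $v:=|\gamma'|$, and $\ell(K):=\int_Kv$ for an interval
$K\subset[0,1]$. The ordinary length of $K$ is $|K|$. A sequence of
non-negative numbers is {\sf rapid} if it is $O(n^{-A})$ for every $A$. The
tails $\sum_{m\ge n}a_m$ of a rapid sequence form a rapid sequence. For
$K=[a,b]$ define the curve
\[
\gamma_K(x):=\gamma(a+x(b-a))-\gamma(a).
\]
Then $\|\gamma_K\|_{C^0}\le\ell(K)$, and $\|\gamma_K\|_{C^m}$ is bounded
independently of $K$ for each $m$. Apply the Landau--Kolmogorov inequality
$\|f\|_{C^k}\le C_m\|f\|_{C^0}^{1-k/m}\|f\|_{C^m}^{k/m}$ with $m$ large. For
all $k$ and all $\eps\in(0,1)$ we get
\begin{equation}\label{eq:LK}
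\|\gamma_K\|_{C^k}\le C_{k,\eps}\,\ell(K)^{1-\eps}.
\end{equation}
Here and below, constants may depend on $\gamma$ but not on the interval.
\end{notation}

\begin{lemma}\label{lem:height}
The loop $\gamma$ has a height function $h$ with
$|h(t)-h(s)|\le\ell([s,t])$ for all $s\le t$.
\end{lemma}

\begin{proof}
Let $h_0$ be any height function. For $0\le y\le h_0(t)$ put
\[
a_t(y):=\max\{r\le t\mid h_0(r)=y\},\qquad
b_t(y):=\min\{r\ge t\mid h_0(r)=y\}.
\]
Both are monotone in $y$, and $h_0\ge y$ between them. By
\eqref{eq:height} we have $\gamma(a_t(y))=\gamma(b_t(y))$, and this point
$c_t(y)$ is a 1-Lipschitz function of $y\in[0,h_0(t)]$ that ends at
$\gamma(t)$. Let $h(t)$ be the length of $c_t$. Then $h(0)=h(1)=0$.

Let $s\le t$, and let $h_0$ attain its minimum $m$ on $[s,t]$ at $r$. By
\eqref{eq:height} we have $c_s=c_r=c_t$ on $[0,m]$. Thus $h(s)=h(r)+L_s$ and
$h(t)=h(r)+L_t$, where $L_s$ and $L_t$ are the lengths of the parts $y\ge m$
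of $c_s$ and $c_t$. For $y\ge m$ we have $b_s(y)\in[s,r]$ and
$a_t(y)\in[r,t]$, so $L_s+L_t\le\ell([s,t])$. This proves the bound on
$|h(t)-h(s)|$ and the continuity of $h$. Finally,
\[
|\gamma(t)-\gamma(s)|\le L_s+L_t=h(s)+h(t)-2h(r),
\]
so $h$ satisfies \eqref{eq:height}.
\end{proof}

The count in the next proof is a one-dimensional instance of the
estimates behind Yomdin's quantitative Sard theorem \cite{Y}.

\begin{lemma}\label{lem:speed}
The set $\{v>0\}$ is a union of closed intervals $J_1,J_2,\dots$ with
disjoint interiors such that $\max_{J_n}v\le4\min_{J_n}v$ and the sequence
$\ell(J_n)$ is rapid.
\end{lemma}

\begin{proof}
The function $v$ vanishes at both ends of each component of $\{v>0\}$. In
each component choose a point $t_0$ at which $v$ is an integer power of
$2$. For $i\ge0$ let $t_{i+1}$ be the first time after $t_i$ at which $v$
equals $2v(t_i)$ or $v(t_i)/2$. Define $t_{-1},t_{-2},\dots$ in the same way
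going backwards. By continuity the $t_i$ accumulate only at the ends of the
component. The intervals $J=[t_i,t_{i+1}]$ therefore cover $\{v>0\}$, and
$\max_Jv\le4\min_Jv$.

Say that $J$ has level $m$ if the values of $v$ at its ends are $2^m$ and
$2^{m+1}$. The levels are bounded above, and $\ell(J)\le2^{m+2}$. The smooth
function $f=v^2-2\cdot4^m$ vanishes somewhere inside every interval of
level $m$, and $|f|\ge4^m$ at its ends. Suppose $k\ge1$ such intervals lie
in an interval of length $L$. Then $f$ has $k$ zeros there, and Rolle's
theorem gives $4^m\le\|(v^2)^{(k)}\|_{C^0}L^k$. Grouping the intervals of
level $m$ into consecutive blocks of $k$, we see that there are at most
$C_k4^{-m/k}$ of them. Summing over $m$, the number of $J$ with
$\ell(J)\ge\delta$ is $O(\delta^{-2/k})$ for every $k$. Hence the numbers
$\ell(J)$, listed in decreasing order, form a rapid sequence.
\end{proof}

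\begin{lemma}\label{lem:pairs}
There are closed intervals $I_1,I_2,\ldots\subset[0,1]$ of positive length
with disjoint interiors such that:
\begin{enumerate}[(a)]
\item the sequence $\ell(I_n)$ is rapid and $\sum_n\ell(I_n)=\ell([0,1])$;
\item $0<\max_{I_n}v\le4\min_{I_n}v$;
\item $I_{2i-1}$ lies to the left of $I_{2i}$, and the restrictions of
$\gamma$ to these two intervals, parametrized by arc length, are reverses of
each other;
\item for $i\ne j$, either both or neither of $I_{2j-1}$ and $I_{2j}$ lie
between $I_{2i-1}$ and $I_{2i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ as in Lemma~\ref{lem:height} and $J_n$ as in
Lemma~\ref{lem:speed}. Arbitrarily close to a local maximum of $h$ in
$(0,1)$ there are $s<t$ with $h(s)=h(t)=\min_{[s,t]}h$, and then
$\gamma(s)=\gamma(t)$. So $h$ has no local maximum in $\{v>0\}$, where $\gamma$
is locally injective. After cutting each $J_n$ at a minimum of $h$ and
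renumbering, we may therefore assume that $h$ is strictly monotone on each
$J_n$. For $[s,t]\subset J_n$ we then have
$|\gamma(t)-\gamma(s)|\le|h(t)-h(s)|\le\ell([s,t])$. Summing over partitions
gives
\begin{equation}\label{eq:arclength}
|h(t)-h(s)|=\ell([s,t])\qquad\text{for }[s,t]\subset J_n .
\end{equation}

Let $Z$ be the complement in $[0,1]$ of the interiors of the $J_n$, and let
$C:=h(Z)$. The set $C$ is compact and contains $0$. Call the bounded
components of $\R\setminus C$ gaps. Put $r_n:=\sum_{m>n}\ell(J_m)$; this is a
rapid sequence. Removing the interiors of $J_1,\dots,J_n$ from $[0,1]$ leaves
$n+1$ intervals on which $\gamma$ has total length $r_n$. Hence $C$ is covered
by $n+1$ intervals of total length at most $r_n$, and so $C$ has measure
zero. Moreover, at most $n+2$ gaps are longer than $r_n$. Indeed, each such
gap meets the complement of this cover, and distinct gaps cannot meet the
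same component of the complement.

Consider the closures $I$ of the components of
$[0,1]\setminus h^{-1}(C)$. Each $I$ lies in some $J_m$, so (b) holds, and $h$
maps its interior bijectively onto a gap of length $\ell(I)$. Since $C$ has
measure zero, \eqref{eq:arclength} gives
$\sum_{I\subset J_m}\ell(I)=\ell(J_m)$. If $\ell(I)>r_n$, then $I$ lies in one
of $J_1,\dots,J_n$ and is determined by that interval and its gap. So at most
$n(n+2)$ of the numbers $\ell(I)$ exceed $r_n$. This proves (a) for any
listing in non-increasing order of $\ell(I)$.

Fix a gap $(p,q)$. Finitely many $I$ lie over it, and outside them $h\le p$
or $h\ge q$. Since $h(0)=h(1)=0\le p$, the function $h$ is alternately
increasing and decreasing on these intervals, increasing on the first and
decreasing on the last. Pair each increasing interval with the next one.
Between the two we have $h\ge q$. By \eqref{eq:height}, points of equal
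height in the two intervals have the same image under $\gamma$. With
\eqref{eq:arclength} this gives (c), once the pairs are listed in
non-increasing order of length. Finally, the interiors of the two intervals
of a pair over $(p',q')$ lie in one component of $\{h>p'\}$. If one of them
lies between the intervals of a pair over $(p,q)$, then $p'\ge q$, and the
whole component lies between them. This proves (d).
\end{proof}

Next we reparametrize $\gamma$ so that it stops at both ends of every $I_n$
and spends time of order $n^{-2}$ on it.

\begin{construction}\label{con:windows}
Let $d_n:=3/(\pi n)^2$, so that $\sum d_n=1/2$. Let $x_n$ be $1/4$ plus the
sum of the $d_m$ over all $m$ such that $I_m$ lies to the left of $I_n$. Let
$W_n$ be the closed middle third of $[x_n,x_n+d_n]$. The intervals
$W_n\subset[1/4,3/4]$ are disjoint and are ordered in the same way as the
$I_n$. Define
\[
\tilde\gamma:=\gamma(0)+\sum_{n\ge1}\gamma_{I_n}\circ\beta_{W_n}.
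\]
By \eqref{eq:LK} and Lemma~\ref{lem:pairs}(a), the series converges in every
$C^k$ norm.
\end{construction}

The reparametrization from $\gamma$ to $\tilde\gamma$ need not be smooth. We
reach $\tilde\gamma$ through infinitely many smooth reparametrizations, joined
together as in the special curve lemma of \cite{KM}.

\begin{lemma}\label{lem:flatten}
There is a smooth family $F_s$ of loops that equals $\tilde\gamma$ for
$s\ge1$ and satisfies Theorem~\ref{thm:contract}(1). In particular,
$\tilde\gamma$ is a loop in the image of $\gamma$.
\end{lemma}

\begin{proof}
The intervals $I_1,\dots,I_n$ and the $n+1$ closed intervals that remain
after their interiors are removed, some of which may be points, form an
ordered subdivision $P_n$ of $[0,1]$. In the same way $W_1,\dots,W_n$ give a
subdivision $P_n'$, whose $2n+1$ intervals all have length at least $d_n/3$.
Let $K\mapsto K'$ be the order-preserving bijection $P_n\to P_n'$, and put
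\[
\theta_n:=\sum_{K\in P_n}|K|\,\beta_{K'},\qquad\theta_0:=\beta .
\]
This is a smooth non-decreasing function that maps each $K'$ onto $K$. Thus
$\gamma\circ\theta_n=\gamma(0)+\sum_{K\in P_n}\gamma_K\circ\beta_{K'}$. The
terms with $K\ne I_1,\dots,I_n$ add up to at most $\sum_{m>n}\ell(I_m)$ in
norm. Hence $\gamma\circ\theta_n\to\tilde\gamma$ uniformly.

Define a smooth map $D_n$ on $\R\times[0,1]$ by
\[
D_n(s,t):=\gamma\big((1-\chi_n(s))\theta_{n-1}(t)+\chi_n(s)\theta_n(t)\big)
-\gamma(\theta_{n-1}(t)).
\]
Let $K\in P_{n-1}$ be the interval containing $I_n$. Then $D_n(s,t)=0$ for
$t\notin K'$. For $t\in K'$ we have
\[
D_n(s,t)=\gamma_K\big((1-\chi_n(s))\beta_{K'}(t)+\chi_n(s)\psi(t)\big)
-\gamma_K(\beta_{K'}(t)),
\]
where $\psi$ is a convex combination of three functions $\beta_{L'}$ with
$L\in P_n$. The arguments of $\gamma_K$ have $C^k$ norm $O(n^{2k})$, and
$\ell(K)\le\sum_{m\ge n}\ell(I_m)$. The chain rule and \eqref{eq:LK} give
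\[
\|D_n\|_{C^k}\le C_k\,n^{2k^2}\Big(\sum_{m\ge n}\ell(I_m)\Big)^{1/2}.
\]
The right side is rapid, so $F_s(t):=\gamma(\theta_0(t))+\sum_nD_n(s,t)$ is
smooth on $\R\times[0,1]$. The sum telescopes. For $s\le0$ we get
$F_s=\gamma\circ\theta_0$. For $1-\frac1n\le s\le1-\frac1{n+1}$ we get $\gamma$
composed with a convex combination of $\theta_{n-1}$ and $\theta_n$. For
$s\ge1$ we get $\lim\gamma\circ\theta_n=\tilde\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Lemma~\ref{lem:flatten} provides $F$. Put $c_i:=\gamma_{I_{2i-1}}$,
$c_i^*:=\gamma_{I_{2i}}$ and $\ell_i:=\ell(I_{2i-1})=\ell(I_{2i})$. We first
compare the parametrizations $c_i$ and $c_i^*$. Let
\[
\sigma_i(x):=\ell_i^{-1}\int_0^x|c_i'|,\qquad
\sigma_i^*(x):=\ell_i^{-1}\int_0^x|(c_i^*)'|,\qquad
g_i:=\sigma_i^{-1}\circ(1-\sigma_i^*).
\]
Then $g_i$ is a decreasing diffeomorphism of $[0,1]$, and
$c_i^*=c_i\circ g_i-c_i(1)$ by Lemma~\ref{lem:pairs}(c). By
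Lemma~\ref{lem:pairs}(b), the maps $c_i'/\ell_i$ and $(c_i^*)'/\ell_i$ take
values of norm between $1/4$ and $4$. The chain rule and the formula for the
derivatives of an inverse function therefore bound $\|g_i\|_{C^k}$ by a
polynomial, independent of $i$, in the $C^k$ norms of these two maps. By
\eqref{eq:LK} those norms are $O(\ell_i^{-\eps})$ for every $\eps>0$. Hence
$\|g_i\|_{C^k}\le C_{k,\eps}\ell_i^{-\eps}$ for all $k$ and all $\eps>0$.

Now put
\[
w_i:=\beta_{W_{2i-1}},\qquad u_i:=w_i+g_i\circ\beta_{W_{2i}}-1 .
\]
The function $u_i$ vanishes outside the convex hull $S_i$ of
$W_{2i-1}\cup W_{2i}$. It rises from $0$ to $1$ on $W_{2i-1}$, equals $1$
between the two intervals, and falls to $0$ on $W_{2i}$. We have
$c_i\circ u_i=c_i\circ\beta_{W_{2i-1}}+c_i^*\circ\beta_{W_{2i}}$, so
$\tilde\gamma=\gamma(0)+\sum_ic_i\circ u_i$. Define
\[
H_s(t):=\gamma(0)+\sum_ic_i\big(w_i(s)u_i(t)\big),\qquad
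R_s(t):=\gamma(0)+\sum_i\chi_i(s)\,c_i(u_i(t)).
\]
In either series the $C^k$ norm in $(s,t)$ of the $i$th term is at most
$C_{k,\eps}\,\ell_i^{1/2}(\ell_i^{-\eps}i^{2k})^k$ for $k\ge1$. With
$\eps=1/(4k)$ this is rapid in $i$. So $H$ and $R$ are smooth families of loops
at $\gamma(0)$. Both equal $\tilde\gamma$ for $s\ge1$, and $H_0$ is constant.

Say that $i$ encloses $j$ if $S_j$ lies between $W_{2i-1}$ and $W_{2i}$. By
Lemma~\ref{lem:pairs}(d), for $i\ne j$ the intervals $S_i$ and $S_j$ are
disjoint unless one index encloses the other.

To prove (2), fix $(s,t)$, put $y_i:=w_i(s)u_i(t)$, and let
$E:=\{i\mid y_i>0\}$. If $E$ is empty then $H_s(t)=\gamma(0)$. Otherwise $E$ is
totally ordered by enclosure, since $t\in S_i$ for all $i\in E$. Let $j\in E$.
If $i$ encloses $j$ then $u_i(t)=1$ and $w_i(s)=1$, so $y_i=1$. Let
$E_j\subset E$ consist of $j$ and the indices that enclose it. Choose
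$t_j\in W_{2j-1}$ with $u_j(t_j)=y_j$. Then $u_i(t_j)=y_i$ for $i\in E_j$, and
$u_i(t_j)=0$ for all other $i$. Therefore
\[
\tilde\gamma(t_j)=\gamma(0)+\sum_{i\in E_j}c_i(y_i).
\]
Every finite subset of $E$ lies in some $E_j$, and the series $\sum c_i(y_i)$
converges absolutely. So $H_s(t)$ lies in the closure of the image of
$\tilde\gamma$, and hence in the image of $\gamma$.

To prove (3), note that for $s<1$ the series for $R_s$ has finitely many
nonzero terms. Among their indices choose one, $j$, that encloses none of the
others. The other terms are constant on $S_j$, so
$R_s=(p+\chi_j(s)c_j)\circ u_j$ on $S_j$ for some $p\in\R^N$. Deleting the $j$th
term is thus one of the allowed moves, and (3) follows by induction.

Finally, $\gamma$ is joined to $F_0=\gamma\circ\beta$, then by $F$ to
$\tilde\gamma$, and then by $H$ to the constant loop. These homotopies take
values in the image of $\gamma$. That set has zero two-dimensional Hausdorff
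measure, so they have rank at most one.
\end{proof}

\section{Connections and the thin invariance of holonomy}\label{sec:conn}

In this section $G$ is a diffeological group. We show that the holonomy of a
connection is invariant under thin homotopy if $G$ is separated, and that it
need not be otherwise.

\begin{definition}[Separated group]
An element $g\in G$ is a {\sf jump} if the map $\R\to G$ that equals $1$ for
$s<0$ and $g$ for $s\ge0$ is a plot. The jumps form a normal subgroup. The
group $G$ is {\sf separated} if $1$ is the only jump.
\end{definition}

\begin{example}
If the preimage of $1$ under every plot is closed, then $G$ is separated. This
covers Hausdorff Lie groups modelled on locally convex spaces, diffeomorphism
groups of manifolds, and Hausdorff topological groups with all continuous maps
as plots. Subgroups and products of separated groups are separated. The
irrational torus $\R/(\mathbb Z+\alpha\mathbb Z)$ is separated too, because a
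continuous function on an interval with countably many values is constant.
\end{example}

A principal $G$-bundle over a manifold $M$ is a diffeological space $P$ with a
smooth right action of $G$ and a smooth invariant map $P\to M$ that is locally
isomorphic to $U\times G\to U$.

\begin{definition}[Connection]\label{def:connection}
A {\sf connection} on $P$ assigns to each curve $\gamma$ in $M$ and all
$a,b\in[0,1]$ an equivariant map
$\tau_\gamma^{b,a}:P_{\gamma(a)}\to P_{\gamma(b)}$, subject to the following
conditions. We write $\tau_\gamma$ for $\tau_\gamma^{1,0}$.
\begin{enumerate}
\item[(C1)] $\tau_\gamma^{c,b}\circ\tau_\gamma^{b,a}=\tau_\gamma^{c,a}$ for all
$a,b,c$.
\item[(C2)] $\tau_{\gamma\circ f}^{b,a}=\tau_\gamma^{f(b),f(a)}$ for every smooth
weakly monotone $f:[0,1]\to[0,1]$.
\item[(C3)] For every smooth family of curves $\Gamma:U\times[0,1]\to M$, the map
$(u,z)\mapsto\tau_{\Gamma(u,\cdot)}(z)$ from $\Gamma(\cdot,0)^*P$ to $P$ is smooth.
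\end{enumerate}
Principal $G$-bundles with connections over $M$ and the bundle isomorphisms that
commute with $\tau$ form a groupoid $B^\nabla G(M)$.
\end{definition}

\begin{remark}
This restates, in terms of parallel transport, the path-lifting connections of
Iglesias-Zemmour \cite[8.32]{IZ}. He requires (C2) for all smooth $f$. We use
the weaker requirement of Mann \cite{Ma}. For Lie groups the definition is
equivalent to the usual one (Proposition~\ref{prop:forms}).

Taking $f$ affine in (C2) shows that $\tau_\gamma^{b,a}$ depends only on the
restriction of $\gamma$ to the interval between $a$ and $b$, and that it is
smooth in $a$ and $b$. It follows from (C1) and (C2) that $\tau$ takes
concatenations to composites, and that retraceable loops have trivial holonomy.
\end{remark}

\begin{theorem}\label{thm:invariance}
Let $G$ be any diffeological group. The holonomy of a connection on a principal
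$G$-bundle around a thinly null-homotopic loop is a jump. In particular, if $G$
is separated then thinly homotopic paths have the same parallel transport.
\end{theorem}

\begin{proof}
Embed $M$ in $\R^N$, and pull the bundle and its connection back to a tubular
neighborhood $O$ of $M$. A thinly null-homotopic loop $\gamma$ is tree-like by
Remark~\ref{rem:signature}, so Theorem~\ref{thm:contract} applies. Fix
$z\in P_{\gamma(0)}$. For a loop $\lambda$ in $O$ at $\gamma(0)$ define
$g(\lambda)\in G$ by $\tau_\lambda(z)=z\,g(\lambda)$.

By (C3) the map $s\mapsto g(F_s)$ is a plot. It equals $g(\gamma)$ for $s<1$ by
(C2), and it equals $g(\tilde\gamma)$ for $s\ge1$. So
$g(\gamma)^{-1}g(\tilde\gamma)$ is a jump. There is $s_0<1$ such that $R_s$ lies in
$O$ for all $s>s_0$. The plot $s\mapsto g(R_s)$ equals $1$ for $s_0<s<1$ and
$g(\tilde\gamma)$ for $s\ge1$. So $g(\tilde\gamma)$ is a jump, and therefore so is
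$g(\gamma)$.
\end{proof}

For the next statement we recall Tlas's theorem \cite[Theorem 3]{T}. Fix a
principal bundle over $M$ with semisimple structure group, and a $C^1$ loop whose
derivative vanishes at the endpoints. Then all smooth connections on the bundle
have trivial holonomy around the loop if and only if the loop has a thin
null-homotopy of class $C^1$.

\begin{corollary}\label{cor:manifold}
For a loop $\gamma$ in an embedded submanifold $M\subset\R^N$ the following are
equivalent:
\begin{enumerate}
\item $\gamma$ is thinly null-homotopic in $M$;
\item every connection over $M$ with separated structure group has trivial
holonomy around $\gamma$;
\item every connection on $M\times SU(2)$ has trivial holonomy around $\gamma$;
\item $\gamma$ has a thin null-homotopy of class $C^1$ in the sense of \cite{T};
\item $\gamma$ is tree-like.
\end{enumerate}
\end{corollary}

\begin{proof}
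Theorem~\ref{thm:invariance} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
clear. Tlas's theorem for $SU(2)$ gives (3)$\Rightarrow$(4). Each group
$N_n(\R^N)$ embeds in some $SL_m(\R)$, so Tlas's theorem for $SL_m(\R)$,
Remark~\ref{rem:signature} and Theorem~\ref{thm:HL} give (4)$\Rightarrow$(5).
Theorem~\ref{thm:contract} gives (5)$\Rightarrow$(1).
\end{proof}

The following example shows that separation cannot be dropped. It uses a loop of
the kind with which Meneses \cite[Section 3.1]{Me} distinguishes thin homotopy from
retracing, together with counting quasimorphisms in the style of Brooks.

\begin{example}\label{ex:group}
Let $G$ be the additive group of real sequences modulo bounded sequences, and
declare every map into $G$ to be a plot. Put $p_i:=2^{-i}(1,1/i)\in\R^2$. Given a
continuous map $\gamma$ from a compact interval to $\R^2$, list in order its visits
to $\{p_1,\dots,p_n\}$, omitting immediate repetitions. The list is finite by uniform
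continuity. Let $T_n(\gamma)$ be the number of consecutive pairs $(p_i,p_{i+1})$ in
the list minus the number of consecutive pairs $(p_{i+1},p_i)$. For a curve $\gamma$
put $\varphi_n(t):=T_n(\gamma|_{[0,t]})$. On the bundle $\R^2\times G$ let
$\tau_\gamma^{b,a}$ be translation by the class of $(\varphi_n(b)-\varphi_n(a))_n$.

Conditions (C1) and (C3) are clear. For any continuous $f$, the list of
$\gamma\circ f$ is a walk by unit steps along the list of $\gamma$. Opposite steps
contribute with opposite signs. So $T_n(\gamma\circ f|_{[0,b]})$ differs from
$\varphi_n(f(b))-\varphi_n(f(0))$ by at most $2$. Thus (C2) holds for all smooth $f$,
and $\tau$ is a connection in the sense of both \cite{IZ} and \cite{Ma}.

The smooth loop $\mu:=\sum_i\big((\chi_{2i}-\chi_{2i+1})\circ\beta\big)\,p_i$ runs
along a segment from $0$ to $p_1$ and back, then to $p_2$ and back, and so on. The
homotopy $s\mu(t)$ stays in the image of $\mu$, so it is thin. But $T_n(\mu)=n-1$ is
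unbounded, so the holonomy around $\mu$ is not trivial.
\end{example}

\section{Equivalence of connections and transport functors for separated groups}

We now extend the main theorem of \cite{CLW} to separated groups. With
Theorem~\ref{thm:invariance} in hand, the bundle is rebuilt by the classical method
of \cite{B,CP}, which is also used in \cite{CLW,Ma}.

\begin{definition}[Transport functor, after \cite{CLW}]
Let $\gtors$ be the groupoid of nonempty sets with a free and transitive right
action of $G$. The automorphism group of a torsor is isomorphic to $G$, canonically
up to conjugation, and so has a canonical diffeology. A {\sf transport functor} on
$M$ is a functor $T:\pithin(M)\to\gtors$ such that each homomorphism
$\fund(M,x)\to\Aut(T(x))$ is smooth. Transport functors and natural transformations
form a groupoid $\trans(M)$. With the evident pullbacks, the groupoids
$B^\nabla G(M)$ and $\trans(M)$ assemble into categories $B^\nabla G$ and $\transu$
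fibered in groupoids over manifolds.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a separated diffeological group. Parallel transport defines an equivalence
$\hol_M:B^\nabla G(M)\to\trans(M)$ for every manifold $M$, and an equivalence of stacks
\[
\hol:B^\nabla G\longrightarrow\transu .
\]
\end{theorem}

\begin{proof}
Put $\hol_M(P,\tau)[\gamma]:=\tau_\gamma$. This is well defined by
Theorem~\ref{thm:invariance}, and it is a transport functor by (C1)--(C3). A bundle
isomorphism gives a natural transformation by restriction to the fibers.

Given a transport functor $T$, let $P_T:=\bigsqcup_{y\in M}T(y)$. Call a local section
$\sigma$ of $P_T$ basic if $\sigma(y)=T[c_y]z$, where $c_y$ is a smooth family of paths
from a fixed point $x$ to $y$ and $z\in T(x)$ is fixed. Straight segments in a chart
give basic sections near every point. Let $\sigma$ and $\sigma'$ be basic, with data
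$(x,c,z)$ and $(x',c',z')$. Let $\Gamma_u$ be a smooth family of curves from the domain
of $\sigma$ to the domain of $\sigma'$. Define $g(u)\in G$ by
\begin{equation}\label{eq:transition}
T[\Gamma_u\circ\beta]\,\sigma(\Gamma_u(0))=\sigma'(\Gamma_u(1))\,g(u).
\end{equation}
Then $g$ is smooth. Indeed, choose a path $d$ from $x'$ to $x$. The map
\[
u\mapsto\lambda_u:=[d]\,[c'_{\Gamma_u(1)}]^{-1}\,[\Gamma_u\circ\beta]\,[c_{\Gamma_u(0)}]
\]
is a plot of $\fund(M,x)$, and $T(\lambda_u)z=(T[d]z')\,g(u)$.

For constant curves this says that the transition functions between basic sections are
smooth. So $P_T$ has a unique structure of a principal $G$-bundle for which the basic
sections are smooth. Define
\[
\tau_\gamma^{b,a}:=T\big[\gamma\circ(a+(b-a)\beta)\big].
\]
Any two paths in $[0,1]$ with the same endpoints are joined by a linear homotopy, whose
composite with $\gamma$ is thin. Hence (C1) and (C2) hold. Condition (C3) is the
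smoothness of $g$ in \eqref{eq:transition}. A natural transformation $T\Rightarrow T'$
takes basic sections to basic sections, so it is an isomorphism $P_T\to P_{T'}$ of
bundles with connections.

Clearly $\hol_M(P_T)\cong T$. If $T=\hol_M(P,\tau)$, the basic sections are smooth
sections of $P$ by (C3). So the evident bijection $P_T\to P$ is an isomorphism of
bundles, and it preserves the connections by (C2). Both isomorphisms are natural, so
$\hol_M$ is an equivalence.

The functors $\hol_M$ are compatible with pullbacks. They therefore define a morphism of
fibered categories, which is an equivalence because it is one on each fiber
\cite[Proposition 3.36]{V}. It remains to see that $B^\nabla G$ is a stack. Bundles and
their isomorphisms glue over open covers. To glue connections, cut a curve into pieces
that lie in members of the cover and compose the transports. The result is independent
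of the cuts by (C1). Conditions (C1) and (C2) hold piece by piece, and (C3) holds
because the same cuts work for all nearby curves in a family.
\end{proof}

\begin{remark}
The connection on $P_T$ satisfies (C2) for all smooth $f$. So for separated groups the
reparametrization axioms of \cite{IZ} and \cite{Ma} are equivalent.
\end{remark}

\part{Holonomy over stacks}

In this part $\calX$ is a stack of groupoids over the site of manifolds, with essentially
small fibers. It need not have an atlas. For instance, it may be a diffeological space.
We identify objects of $\calX(M)$ with maps $M\to\calX$, and we call the objects over the
one-point manifold points. As in \cite{CLW}, the principal $G$-bundles with connections
over $\calX$ are the objects of the category $[\calX,B^\nabla G]$ of morphisms of stacks.

\section{The thin fundamental groupoid of a stack and its representations}

In this section we define $\pithin(\calX)$ and show that its smooth representations are
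the bundles with connections over $\calX$.

\begin{definition}[Paths in a stack]
Let $x,y$ be points of $\calX$ and let $U$ be an open subset of a Euclidean space. A
{\sf family of paths} from $x$ to $y$ is a map $U\times\R\to\calX$ together with
isomorphisms, for some $\eps>0$, from its restrictions to $U\times(-\infty,\eps)$ and
$U\times(1-\eps,\infty)$ to the constant maps at $x$ and $y$. Shrinking $\eps$ does not
change the family. A {\sf path} is a family for which $U$ is a point. Isomorphisms of
paths must respect the identifications at the ends.
\end{definition}

\begin{definition}[Thin homotopy, cf.\ \cite{W}]
A map $\R^2\to\calX$ is {\sf thin} if it is locally isomorphic to a composite
$\xi\circ f$, where $f$ is a smooth map of rank at most one into a manifold $M$ and
$\xi:M\to\calX$ is a map. A {\sf thin homotopy} is a family of paths with $U=\R$ whose
underlying map is thin. It joins the paths at the parameters $0$ and $1$. Two paths are
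{\sf thinly homotopic} if a finite chain of thin homotopies and isomorphisms connects them.
\end{definition}

\begin{defprop}
The points of $\calX$ and the thin homotopy classes of paths form a groupoid
$\pithin(\calX)$. Its automorphism groups $\fund(\calX,x)$ are diffeological groups, whose
plots are the maps that come locally from families of loops. For a manifold this agrees
with Section~\ref{sec:tree}.
\end{defprop}

\begin{proof}
To concatenate two paths, or two families, pull them back by $t\mapsto2t$ and
$t\mapsto2t-1$. Near $t=1/2$ both pullbacks are identified with the same constant map, so
they glue by descent. Thinness is local. Hence the concatenation of a thin homotopy with a
constant family is thin, and concatenation descends to classes. Inverses are defined by
$t\mapsto1-t$. Both operations apply to families, so they are smooth.

Let $\gamma$ be a path and let $f_0,f_1:\R\to\R$ be smooth. Suppose both functions send a
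neighborhood of $(-\infty,0]$ into the same one of the two half-lines on which $\gamma$ is
identified with a constant, and likewise for $[1,\infty)$. Then
$\gamma\big((1-\beta(s))f_0(t)+\beta(s)f_1(t)\big)$ is a thin homotopy from
$\gamma\circ f_0$ to $\gamma\circ f_1$. The associativity, unit and inverse laws are all of
this form, since the corners of the usual piecewise linear reparametrizations can be
smoothed where the paths are constant.

A map into a manifold is thin exactly when it has rank at most one. Any smooth family of
loops in a manifold becomes a family in the present sense after composition with $\beta$.
This gives the last claim.
\end{proof}

\begin{remark}
A map $\xi:M\to\calX$ induces a functor $\xi_*:\pithin(M)\to\pithin(\calX)$, which is smooth
on automorphism groups. An isomorphism of points $a:x\to y$ gives an arrow $[a]$ of
$\pithin(\calX)$: take the constant map at $x$ and identify its right end with $y$ by $a$.
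Composing a path with $[a]$ just changes its identification at one end, and $[ab]=[a][b]$.
Thus for an isomorphism $\alpha:\xi\Rightarrow\eta$ and a path $c$ in $M$ we have
\begin{equation}\label{eq:natural}
[\alpha_{c(1)}]\;\xi_*[c]=\eta_*[c]\;[\alpha_{c(0)}].
\end{equation}
Every path $\gamma:\R\to\calX$ from $x$ to $y$ is thinly homotopic to $\gamma\circ\beta$. Hence
\begin{equation}\label{eq:generate}
[\gamma]=[b]\;\gamma_*[\beta]\;[a]^{-1},
\end{equation}
where $a:\gamma(0)\to x$ and $b:\gamma(1)\to y$ are its identifications.
\end{remark}

Let $\trans(\calX)$ be the groupoid of functors $\pithin(\calX)\to\gtors$ that are smooth on
all the groups $\fund(\calX,x)$, with natural transformations as morphisms.

\begin{theorem}\label{thm:stack}
For every stack $\calX$ and every separated diffeological group $G$, parallel transport is
invariant under thin homotopy and defines an equivalence of categories
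\[
\hol_\calX:[\calX,B^\nabla G]\longrightarrow\trans(\calX).
\]
\end{theorem}

\begin{proof}
Let $\Phi:\calX\to B^\nabla G$ be a morphism. For a point $x$ the bundle $\Phi(x)$ is a
$G$-torsor. For a path $\gamma$ from $x$ to $y$, the bundle $\Phi(\gamma)$ over $\R$ has its
fibers at $0$ and $1$ identified with $\Phi(x)$ and $\Phi(y)$. Transport from $0$ to $1$ thus
gives a map $\Phi(x)\to\Phi(y)$. This map depends only on the isomorphism class of $\gamma$,
is compatible with concatenation, and is smooth in families by (C3).

Let $H$ be a thin homotopy. Every point of $\R^2$ has a convex neighborhood on which
$\Phi(H)\cong f^*\Phi(\xi)$ with $f$ of rank at most one. The map $f$ sends each loop in this
neighborhood to a thinly null-homotopic loop. By Theorem~\ref{thm:invariance}, $\Phi(H)$ has
trivial holonomy around such loops. Cut $[0,1]^2$ into small squares. In $\pithin(\R^2)$ the
boundary of $[0,1]^2$ is a product of conjugates of the boundaries of the small squares, so it
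too has trivial holonomy. Along the sides $t=0$ and $t=1$ the transport is the identity of
$\Phi(x)$ and of $\Phi(y)$. So the two paths joined by $H$ have the same transport. This defines
$\hol_\calX(\Phi)$, functorially in $\Phi$.

Define a functor $\rho:\trans(\calX)\to[\calX,\transu]$ by $\rho(T)(\xi):=T\circ\xi_*$. An arrow
$\xi\to\eta$ of $\calX$ over $f:M\to N$ gives isomorphisms $\alpha_m:\xi(m)\to\eta(f(m))$. We let
$\rho(T)$ send it to the family $T[\alpha_m]$, which is natural by \eqref{eq:natural}.

The functor $\rho$ is fully faithful. Indeed, a morphism $\rho(T)\Rightarrow\rho(T')$ consists of
maps $T(\xi(m))\to T'(\xi(m))$ compatible with paths in $M$ and with arrows of $\calX$.
Compatibility with the arrow $\xi(m)\to\xi$ says that each map depends only on the point
$\xi(m)$. So a morphism is a family of maps $T(x)\to T'(x)$ that commutes with all arrows of the
forms $[a]$ and $\xi_*[c]$. By \eqref{eq:generate} this is exactly a natural transformation
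$T\Rightarrow T'$.

Since $\Phi$ commutes with pullbacks, $\rho\circ\hol_\calX$ is isomorphic to the functor
$\Phi\mapsto\hol\circ\Phi$. The latter is an equivalence by Theorem~\ref{thm:main}. Hence $\rho$
is essentially surjective, so it is an equivalence, and therefore so is $\hol_\calX$.
\end{proof}

A connected groupoid is equivalent to any one of its automorphism groups, and conjugation by a
path is smooth. So Barrett's theorem holds over stacks in its original form.

\begin{corollary}
Let $x$ be a point of $\calX$ that can be joined to every other point by a path, and let $G$ be
separated. Holonomy is a bijection from isomorphism classes of principal $G$-bundles with
connections over $\calX$ to conjugacy classes of smooth homomorphisms $\fund(\calX,x)\to G$. The
automorphism group of a bundle with connection is the centralizer of the image of its holonomy.
\end{corollary}

\section{Recovering paths in an orbifold from parallel transport}

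In this section we extend Corollary~\ref{cor:manifold} to orbifolds and show that it does not
extend to all differentiable stacks. An orbifold is a stack presented by a proper \'etale Lie
groupoid, not necessarily effective. We use the following theorem of Pardon
\cite[Corollary 1.3]{P}: a paracompact smooth orbifold of bounded dimension whose isotropy
groups have bounded order is a quotient $[M/U(n)]$ of a manifold by a smooth action of a unitary
group.

\begin{theorem}\label{thm:orbifold}
Let $\calX$ be an orbifold. Then the groups $\fund(\calX,x)$ are separated. Two paths from $x$ to
$y$ are thinly homotopic if and only if they have the same parallel transport in every bundle with
connection over $\calX$ with separated structure group. If the isotropy groups of $\calX$ have
bounded order, it suffices to consider Lie groups.
\end{theorem}

We treat quotients first.

\begin{lemma}\label{lem:quotient}
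Let a compact Lie group $K$ act on a manifold $M$ with finite stabilizers, and let $\gamma$ be a
loop in $[M/K]$. Suppose $\gamma$ has trivial holonomy in every bundle with connection over $[M/K]$
whose structure group is a Lie group. Then $\gamma$ is thinly null-homotopic in every open substack
that contains it.
\end{lemma}

\begin{proof}
An object of $[M/K]$ is a principal $K$-bundle $Q$ with an equivariant map $f:Q\to M$. An invariant
metric on $M$ gives an equivariant 1-form $\omega$ on $M$, with values in the Lie algebra of $K$,
that reproduces the generators of the action. Then $(Q,f)\mapsto(Q,f^*\omega)$ is a morphism
$[M/K]\to B^\nabla K$.

Let $p:M\to[M/K]$ be the projection. We may assume that $\gamma=(Q\to\R,f)$ is based at a point
$p(m)$, so that $Q$ is trivialized near both ends. Since the holonomy of $f^*\omega$ is trivial, $Q$
has a horizontal section $\sigma$ that agrees with both trivializations. Then $c:=f\circ\sigma$ is a
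loop in $M$ at $m$. It satisfies $c^*\omega=0$, and $\gamma$ is isomorphic to $p\circ c$.

By the Peter--Weyl theorem the $K$-finite functions are dense in $C^\infty(M)$. Approximate the
components of an embedding of $M$ by such functions, and let $V$ be the dual of the span of their
translates. Evaluation gives an equivariant map $\iota:M\to V$ to a finite-dimensional
representation, and it embeds a neighborhood of the image of $c$. Let $\vartheta$ be the $V$-valued
1-form that equals $d\iota$ on $\ker\omega$ and vanishes along the orbits. Put
$G_n:=N_n(V)\rtimes K$. The form $\omega+\vartheta$ takes values in the Lie algebra of $G_n$, is
$K$-equivariant, and reproduces the generators of $K$. So for each object $(Q,f)$ the form
$f^*(\omega+\vartheta)$ extends uniquely to a connection form on $Q\times_KG_n$. This defines a
morphism $[M/K]\to B^\nabla G_n$.

Along $\gamma$, in the trivialization $\sigma$, this connection form is
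$c^*(\omega+\vartheta)=d(\iota\circ c)$. Its holonomy is trivial for all $n$. By
Remark~\ref{rem:signature} and Theorem~\ref{thm:HL}, the loop $\iota\circ c$ is tree-like.
Theorem~\ref{thm:contract} now gives a thin null-homotopy of $c$ inside its own image. Its composite
with $p$ lies in every open substack that contains $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
It is enough to consider loops. Thinly null-homotopic loops have trivial holonomy by
Theorem~\ref{thm:stack}. If the isotropy is bounded, the converse follows from Pardon's theorem and
Lemma~\ref{lem:quotient}.

In general, call an open substack of $\calX$ small if its orbit space is relatively compact in that
of $\calX$. A small substack has isotropy of bounded order, so Lemma~\ref{lem:quotient} applies to
it. We claim that a loop in a small substack $\calX'$ that is thinly null-homotopic in $\calX$ is so
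in $\calX'$. Indeed, after composing their parameters with $\beta$, the finitely many homotopies
involved lie in a small substack $\calX''\supset\calX'$. The loop then has trivial holonomy over
$\calX''$, and the claim follows from Lemma~\ref{lem:quotient} applied to $\calX''$.

Let $g\in\fund(\calX,x)$ be a jump. Then there is a family of loops $\gamma_s$, $|s|<\eps$, with
$[\gamma_0]=g$ and $[\gamma_s]=1$ for $s<0$. After shrinking $\eps$ the family lies in a small
substack $\calX'$. By the claim, $\gamma_s$ has trivial holonomy over $\calX'$ for $s<0$. For Lie
structure groups the same holds for $\gamma_0$ by continuity. Lemma~\ref{lem:quotient} gives $g=1$.
Thus $G:=\fund(\calX,x)$ is separated.

On the component of $x$ in $\pithin(\calX)$, let $T(y)$ be the $G$-torsor of arrows from $x$ to $y$.
On the other components let $T$ be constant. By Theorem~\ref{thm:stack}, $T$ is the parallel
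transport of a $G$-bundle with connection. Its holonomy at $x$ is the identity map of $G$, which
detects every nontrivial class.
\end{proof}

\begin{example}\label{ex:stack}
Let $\calX$ be the plane with two origins, obtained by gluing two copies of $\R^2$ along
$\R^2\setminus\{0\}$. It is presented by an \'etale Lie groupoid that is not proper. Let $c$ be a loop
in $\R^2$ that runs once around a circle through $0$ and is based at a point $x\ne0$. Let $c_1$ and
$c_2$ be its images in the two copies. For $-1<s<0$ the loops $x+(1+s)(c-x)$ avoid the origin, so
their two images in $\calX$ coincide. Reparametrize $s$ so that it stays at $0$ once it arrives there.
It follows that the holonomies of any connection around $c_1$ and $c_2$ differ by a jump. For
separated groups they are equal.

However, $c_1$ and $c_2$ are not thinly homotopic. Choose 1-forms $\omega_n$ on $\R^2$, supported
within distance $1/n$ of $0$, with $\int_c\omega_n=1$. Let $H$ be a smooth map from $[0,1]$ or
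$[0,1]^2$ to $\calX$. The preimages of the two origins are disjoint compact sets, so they have disjoint
open neighborhoods $O_1$ and $O_2$. For large $n$ the pullback of $\omega_n$ by $H$ is supported in
$O_1\cup O_2$. Let $\eta_n$ be its part supported in $O_1$. Another choice of neighborhoods changes
$\eta_n$ for only finitely many $n$. If $H$ is a thin homotopy then $d\eta_n=0$. By Stokes' theorem,
the sequence $\int_0^1\eta_n$ attached to a loop is invariant under thin homotopy up to finitely many
terms. It is eventually $1$ for $c_1$ and eventually $0$ for $c_2$.
\end{example}

\begin{remark}
Examples \ref{ex:group} and \ref{ex:stack} show that Theorems \ref{thm:main} and \ref{thm:orbifold}
become false if their hypotheses are removed. We do not claim that the first fails for every group
that is not separated, or that the second fails for every stack that is not an orbifold.
\end{remark}

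\appendix
\part{Appendix}

\section{Connection 1-forms}

Here we compare Definition~\ref{def:connection} with the usual definition. Let $G$ be a Lie group
modelled on a Hausdorff locally convex space, with Lie algebra $\mathfrak g$. It is {\sf regular}
\cite{Mi} if for every smooth $a:[0,1]\to\mathfrak g$ the equation $g'g^{-1}=a$, $g(0)=1$, has a smooth
solution, necessarily unique, and $g(1)$ depends smoothly on $a$. Finite-dimensional Lie groups,
Banach Lie groups and diffeomorphism groups of compact manifolds are regular. In finite dimensions,
versions of the following statement appear in \cite{SW,BP}.

\begin{proposition}\label{prop:forms}
Let $G$ be a regular Lie group and $P\to M$ a principal $G$-bundle. Parallel transport is a bijection
from connection 1-forms on $P$ to connections in the sense of Definition~\ref{def:connection}. It is
compatible with bundle maps.
\end{proposition}

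\begin{proof}
By regularity a connection form has parallel transport. This satisfies (C1)--(C3) and is compatible
with bundle maps. It determines the horizontal lifts of curves, and hence the form. So it suffices to
prove surjectivity locally, and we may assume that $P=\R^n\times G$. Then each $\tau_\gamma^{b,a}$ is
left multiplication by an element of $G$, with which we identify it.

Let $T(x,w)$ be the transport along $r\mapsto x+rw$. It is smooth by (C3), and $T(x,0)=1$. Define a
$\mathfrak g$-valued 1-form by $A_x:=-\partial_wT(x,0)$. Fix a curve $\gamma$ and $t\in(0,1)$. For small
$s$ write $\gamma(t+sr)=\gamma(t)+s\,k(s,r)$, where $k$ is smooth and $k(0,r)=r\gamma'(t)$. Let $E(a,s)$
be the transport along $r\mapsto\gamma(t)+a\,k(s,r)$. Then $E$ is smooth, and
\[
E(0,s)=1,\qquad E(a,0)=T(\gamma(t),a\gamma'(t)),\qquad E(s,s)=\tau_\gamma^{t+s,t}.
\]
For $g(t):=\tau_\gamma^{t,0}$, condition (C1) and the chain rule now give
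\[
g'(t)g(t)^{-1}=\frac{d}{ds}\Big|_{0}E(s,s)=\partial_aE(0,0)=-A_{\gamma(t)}(\gamma'(t)).
\]
Thus $\tau$ is the parallel transport of $A$.
\end{proof}

\begin{thebibliography}{WWW}

\bibitem[ABP]{ABP} J.~Alonso, J.~M.~Burgos and M.~Paternain, Loops, holonomy and signature,
arXiv:2411.12881.

\bibitem[B]{B} J.~W.~Barrett, Holonomy and path structures in general relativity and Yang--Mills
theory, {\em Internat.\ J.\ Theoret.\ Phys.} {\bf 30} (1991), 1171--1215.

\bibitem[BP]{BP} D.~Berwick-Evans and D.~Pavlov, Smooth one-dimensional topological field theories
are vector bundles with connection, arXiv:1501.00967.

\bibitem[CP]{CP} A.~Caetano and R.~F.~Picken, An axiomatic definition of holonomy, {\em Internat.\
J.\ Math.} {\bf 5} (1994), 835--848.

\bibitem[CC]{CC} S.~Chatterjee and A.~Chaudhuri, Parallel transport on a Lie 2-group bundle over a
Lie groupoid along Haefliger paths, arXiv:2309.05355.

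\bibitem[CLW]{CLW} B.~Collier, E.~Lerman and S.~Wolbert, Parallel transport on principal bundles
over stacks, arXiv:1509.05000.

\bibitem[HL]{HL} B.~Hambly and T.~Lyons, Uniqueness for the signature of a path of bounded variation
and the reduced path group, {\em Ann.\ of Math.} {\bf 171} (2010), 109--167.

\bibitem[IZ]{IZ} P.~Iglesias-Zemmour, {\em Diffeology}, Math.\ Surveys Monogr.\ {\bf 185}, Amer.\
Math.\ Soc., 2013.

\bibitem[KM]{KM} A.~Kriegl and P.~W.~Michor, {\em The Convenient Setting of Global Analysis}, Math.\
Surveys Monogr.\ {\bf 53}, Amer.\ Math.\ Soc., 1997.

\bibitem[Ma]{Ma} D.~Mann, A diffeological construction of Singer's universal connection,
arXiv:2605.07730.

\bibitem[Me]{Me} C.~Meneses, Thin homotopy and the holonomy approach to gauge theories,
arXiv:1904.10822.

\bibitem[Mi]{Mi} J.~Milnor, Remarks on infinite-dimensional Lie groups, in {\em Relativity, Groups
and Topology II} (Les Houches, 1983), North-Holland, 1984, 1007--1057.

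\bibitem[P]{P} J.~Pardon, Enough vector bundles on orbispaces, {\em Compos.\ Math.} {\bf 158} (2022);
arXiv:1906.05816.

\bibitem[SW]{SW} U.~Schreiber and K.~Waldorf, Parallel transport and functors, {\em J.\ Homotopy
Relat.\ Struct.} {\bf 4} (2009), 187--244.

\bibitem[T]{T} T.~Tlas, On the holonomic equivalence of two curves, {\em Internat.\ J.\ Math.}
{\bf 27} (2016); arXiv:1311.6611.

\bibitem[V]{V} A.~Vistoli, Grothendieck topologies, fibered categories and descent theory, in
{\em Fundamental Algebraic Geometry}, Math.\ Surveys Monogr.\ {\bf 123}, Amer.\ Math.\ Soc., 2005,
1--104.

\bibitem[W]{W} K.~Waldorf, Transgression to loop spaces and its inverse, I: Diffeological bundles and
fusion maps, arXiv:0911.3212.

\bibitem[Y]{Y} Y.~Yomdin, The geometry of critical and near-critical values of differentiable
mappings, {\em Math.\ Ann.} {\bf 264} (1983), 495--515.

\end{thebibliography}
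\end{document}
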